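\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\free}{F}
\DeclareMathOperator{\scf}{scf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GLM}{GL_{mo}}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\alph*)}}

\begin{document}

\title[Fragmentation in unit groups]{On fragmentation in unit groups of purely infinite rings}
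\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every unit of a purely infinite, regular, right self-injective ring is a product of two units supported on moieties. Together with one classical commutator identity in a wreath product, this gives short proofs of Schneider's four theorems on these unit groups, concerning bounded normal generation, verbal width, universal sequences and uniform strong cofinality. The constants $128$, $128$ and $6144$ in those theorems drop to $8$, $4$ and $16$. Beyond textbook module theory, the argument is self-contained.
\end{abstract}

\subjclass[2020]{16D50, 16E50, 20E45, 20F65}
\keywords{Regular ring, self-injectivity, unit group, fragmentation, bounded normal generation, verbal width, universal sequence, cofinality.}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the unit group $\GL(R)$ of a purely infinite, regular, right self-injective ring $R$, the basic example being the general linear group of an infinite-dimensional vector space. Schneider~\cite{Schneider} recently proved four theorems about these groups, labelled A to D. We give simpler proofs of all four and keep his lettering. For a subset $S$ of a group $G$, we write $S^{n}$ for the set of products of exactly $n$ elements of $S$, and $\Cl_{G}(S)$ for the set of conjugates of elements of $S$. Since $S^{n}=G$ implies $S^{m}=G$ for all $m\geq n$, each statement below contains the original one.

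The principal result is about bounded normal generation. An idempotent $e\in R$ is a \emph{moiety} if $eR\cong R\cong(1-e)R$ as right modules. Let $\GLM(R)$ consist of the units $g$ for which some idempotent $e$ with $eR\cong R$ is orthogonal to $geg^{-1}$. The following appears in~\cite{Schneider} with exponent $128$.

\begin{mainthm}[Theorem~\ref{thm:bng}]\label{thm:A}
If $R$ is a regular, right self-injective ring and $g\in\GLM(R)$, then
\[
	\GL(R)\,=\,\Cl_{\GL(R)}\bigl(\{g,g^{-1}\}\bigr)^{8}.
\]
\end{mainthm}

Menal and Moncasi~\cite[Corollary~2.8]{MenalMoncasi} proved that the groups in question are perfect. Schneider extended this from the commutator to arbitrary non-trivial words, again with exponent $128$, using a theorem of Larsen and Shalev~\cite{LS08,LS09} on alternating groups. For $w$ in the free group $\free(\N)$, let $w(G)$ be the set of values of $w$ in $G$. One calls $G$ \emph{verbally simple} if each subgroup $\langle w(G)\rangle$ is trivial or equal to $G$, and \emph{verbally elliptic} if each $\langle w(G)\rangle$ is a finite power of $w(G)\cup w(G)^{-1}$.

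\begin{mainthm}[Theorem~\ref{thm:words}]\label{thm:B}
If $R$ is a purely infinite, regular, right self-injective ring and $1\neq w\in\free(\N)$, then
\[
	\GL(R)\,=\,w(\GL(R))^{4}.
\]
Hence $\GL(R)$ is verbally simple and verbally elliptic.
\end{mainthm}

A sequence $(w_{n})_{n\in\N}$ of words in finitely many letters is \emph{universal} for $G$ if, for each $(g_{n})\in G^{\N}$, one substitution of elements of $G$ for the letters turns every $w_{n}$ into $g_{n}$. A group $G$ has \emph{strong distortion} if there are integers $m$ and $\ell_{0},\ell_{1},\ldots$ such that each $(g_{n})\in G^{\N}$ admits a set $S\subseteq G$ with $|S|\leq m$ and $g_{n}\in S^{\ell_{n}}$ for all $n$.

\begin{mainthm}[Theorem~\ref{thm:universal}]\label{thm:C}
The unit group of a purely infinite, regular, right self-injective ring has a universal sequence, and therefore strong distortion.
\end{mainthm}

The last theorem compares two cardinals. For an infinite group $G$, let $\scf_{k}(G)$ be the least size of an upward directed family $\mathcal{D}$ of subsets covering $G$ such that $D^{k}\neq G$ for all $D\in\mathcal{D}$. For $R\neq0$, the \emph{Goodearl--Boyle dimension} $\mu(R)$ is the least infinite cardinal $\alpha$ such that $R^{\oplus\alpha}$ does not embed into the right module $R$. The case $k=6144$ of the following is in~\cite{Schneider}.

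\begin{mainthm}[Theorem~\ref{thm:scf}]\label{thm:D}
If $R$ is a non-zero, purely infinite, regular, right self-injective ring and $k\geq16$, then
\[
	\aleph_{0}\,<\,\mu(R)\,\leq\,\scf_{k}(\GL(R)).
\]
\end{mainthm}

Our main contribution is the fragmentation result behind these theorems (Theorem~\ref{thm:fragmentation}). Writing $\Gamma(e)$ for the group of units supported on an idempotent $e$, it says that every unit lies in $\Gamma(e)\Gamma(f)$ for some moieties $e$ and $f$, and that four factors suffice if the moieties are prescribed suitably. It rests on the observation that any two idempotents equivalent to $1$ dominate two \emph{orthogonal} idempotents equivalent to $1$. The closest earlier results are the decomposition into sixteen factors in~\cite[Sections~10 and~11]{Schneider}, obtained by matrix elimination following~\cite[Theorem~2.2]{MenalMoncasi}, and, for vector spaces, the decomposition into seven factors due to Macpherson~\cite{Macpherson} and Tolstykh~\cite[Lemma~1.2]{Tolstykh}. The model for all of these is a lemma of Dixon, Neumann and Thomas~\cite{DNT} on symmetric groups. Like the argument of Menal and Moncasi, ours splits the ring by central idempotents.

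The remaining ideas are borrowed, and we prove what we need of them. The embedding of wreath products in Lemma~\ref{lem:wreath} is that of~\cite[Section~12]{Schneider}. Lemma~\ref{lem:repetition} is the infinite repetition trick, which goes back to Anderson~\cite{Anderson}. Its two-dimensional form, used for Theorem~\ref{thm:C}, is due to Fisher~\cite{Fisher} and Galvin~\cite{Galvin}; see~\cite[Construction~2.3]{LeRouxMann}. The displacement identity in the proof of Theorem~\ref{thm:A} is standard~\cite[Section~2]{BIP}, and the diagonal argument for Theorem~\ref{thm:D} comes from Macpherson and Neumann~\cite{MacphersonNeumann} and Bergman~\cite{Bergman}. Combined in this way, they remove the need for matrix elimination, for the auxiliary classes of involutions and the fullness criterion of~\cite{Schneider}, and for the Larsen--Shalev theorem. We do not claim that our constants are optimal.

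Section~\ref{sec:large} lists the textbook facts we use. The two tools, fragmentation and infinite repetition, are set up in Sections~\ref{sec:fragmentation} and~\ref{sec:repetition}. We then deduce Theorem~\ref{thm:A} in Section~\ref{sec:bng}, Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:words}, and Theorem~\ref{thm:D} in Section~\ref{sec:scf}.

\section{Large idempotents}\label{sec:large}

This section fixes notation and states the results that we quote. Rings are unital, modules are right modules, $0\in\N$, and $[a,b]=aba^{-1}b^{-1}$. We write $A\lesssim B$ if the module $A$ embeds into $B$. For idempotents, $e\leq f$ means $ef=fe=e$, and $e\perp f$ means $ef=fe=0$. Left multiplication identifies $R$ with $\End(R_{R})$, and $eRe$ with $\End(eR)$.

Let $R$ be regular and right self-injective. Apart from the existence of injective envelopes, we need the following facts from Goodearl's book~\cite{Goodearl}.
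\begin{enumerate}[label=\textnormal{(G\arabic*)}]
	\item\label{G1} Every finitely generated right ideal is generated by an idempotent \cite[Theorem~1.1]{Goodearl}. It is therefore projective, injective, and a direct summand of any right ideal containing it.
	\item\label{G2} If $A,B,C_{1},C_{2}$ are principal right ideals and $A\oplus B\cong C_{1}\oplus C_{2}$, then there are decompositions $A=A_{1}\oplus A_{2}$ and $B=B_{1}\oplus B_{2}$ with $A_{i}\oplus B_{i}\cong C_{i}$ for $i=1,2$ \cite[Theorem~2.8]{Goodearl}.
	\item\label{G3} For principal right ideals $A$ and $B$, there is a central idempotent $c$ with $cA\lesssim cB$ and $(1-c)B\lesssim(1-c)A$ \cite[Corollary~9.15]{Goodearl}.
	\item\label{G4} Injective modules that embed into each other are isomorphic \cite[Theorem~10.14]{Goodearl}.
	\item\label{G5} $R$ is purely infinite if and only if $R\oplus R\lesssim R$. In that case, $R\oplus R\cong R$ and $R^{\oplus\N}\lesssim R$ \cite[Theorem~10.16]{Goodearl}.
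\end{enumerate}

If $\GLM(R)\neq\emptyset$, then $R\oplus R\lesssim R$, so $R$ is purely infinite. Moreover, Theorems~\ref{thm:A}--\ref{thm:C} are trivial for the zero ring. Hence we make the following convention: \emph{from now on, $R$ is a non-zero, purely infinite, regular, right self-injective ring, and $G=\GL(R)$.}

\begin{definition}
An idempotent $e$ is \emph{large} if $eR\cong R$. For any idempotent $e$, put
\[
	\Gamma(e)\,=\,\{a\in G\mid a(1-e)=(1-e)a=1-e\}.
\]
\end{definition}

Thus $e$ is a moiety when $e$ and $1-e$ are large, and $\Gamma(e)$ is the group of automorphisms of $R_{R}$ that preserve $eR$ and fix $(1-e)R$ pointwise. We use the next observations without further reference.

\begin{remark}
\begin{enumerate}
	\item If $R\lesssim eR$, then $e$ is large by~\ref{G4}. In particular, an idempotent above a large one is large.
	\item By~\ref{G5}, each large idempotent is a sum of two orthogonal large idempotents.
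	\item Any two moieties $e,f$ are conjugate: take the direct sum of isomorphisms $eR\to fR$ and $(1-e)R\to(1-f)R$.
	\item We have $g\Gamma(e)g^{-1}=\Gamma(geg^{-1})$ for $g\in G$, and $\Gamma(e)\subseteq\Gamma(f)$ for $e\leq f$. If $e\perp f$, then $\Gamma(e)$ and $\Gamma(f)$ commute elementwise, because $\Gamma(e)\subseteq1+eRe$ and $\Gamma(f)\subseteq1+fRf$.
\end{enumerate}
\end{remark}

\section{Fragmentation}\label{sec:fragmentation}

The aim of this section is Theorem~\ref{thm:fragmentation}. Its proof imitates the fact that any two infinite sets have disjoint infinite subsets.

\begin{definition}
A pair $(e,f)$ of orthogonal idempotents is \emph{separated} if $e$, $f$ and $1-e-f$ are large.
\end{definition}

Both members of a separated pair are moieties. The pair stays separated if we swap its members, conjugate both by the same unit, or replace them by smaller large idempotents.

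\begin{lem}\label{lem:separation}
For any two large idempotents $e,f$, there is a separated pair $(e',f')$ with $e'\leq e$ and $f'\leq f$.
\end{lem}

\begin{proof}
It suffices to find large $e'\leq e$ and $f'\leq f$ with $e'f'=0$. Indeed, a second application, with the roles exchanged, then gives large $e''\leq e'$ and $f''\leq f'$ with $f''e''=0$, and still $e''f''=e''e'f'f''=0$. Writing $e''=e_{1}+e_{2}$ with $e_{1},e_{2}$ large and orthogonal, we obtain the separated pair $(e_{1},f'')$.

The map $fR\to eR$, $r\mapsto er$, has projective image by~\ref{G1}. So $fR=K\oplus L$, where $K$ is its kernel, and the map is injective on $L$. As $K\oplus L\cong R\oplus R$, we can use~\ref{G2} to write $K=K_{1}\oplus K_{2}$ and $L=L_{1}\oplus L_{2}$ with $K_{i}\oplus L_{i}\cong R$. By~\ref{G3}, some central idempotent $c$ satisfies $cL_{1}\lesssim cK_{2}$ and $(1-c)K_{2}\lesssim(1-c)L_{1}$. Hence
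\[
	cR\cong cK_{1}\oplus cL_{1}\lesssim cK,\qquad (1-c)R\cong(1-c)K_{2}\oplus(1-c)L_{2}\lesssim(1-c)L .
\]
Since $R\cong R\oplus R$, the module $(1-c)L$ contains a direct sum $P\oplus Q$ with $P\cong Q\cong(1-c)R$. Put
\[
	U\,=\,cK\oplus P\,\subseteq\,fR,\qquad V\,=\,ceR\oplus eQ\,\subseteq\,eR .
\]
Both modules are finitely generated and contain a copy of $cR\oplus(1-c)R=R$. Furthermore, $eU=eP$, and the sum $ceR+eQ+eP$ is direct. By~\ref{G1}, there are a projection $f'\in fRf$ of $fR$ onto $U$ and a projection $e'\in eRe$ of $eR$ onto $V$ that annihilates $eP$. Then $e'$ and $f'$ are large, and $e'f'R=e'eU=0$.
\end{proof}

\begin{lem}\label{lem:extension}
Let $(e,f)$ and $(e,f')$ be separated pairs.
\begin{enumerate}
	\item\label{ext.a} Some $h\in\Gamma(1-e)$ satisfies $hfh^{-1}=f'$.
	\item\label{ext.b} Every $a\in G$ with $afa^{-1}=f'$ lies in $\Gamma(1-e)\Gamma(1-f)$.
\end{enumerate}
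\end{lem}

\begin{proof}
In the decompositions
\[
	R\,=\,eR\oplus fR\oplus(1-e-f)R\,=\,eR\oplus f'R\oplus(1-e-f')R ,
\]
all summands are isomorphic to $R$. Let $h$ be the direct sum of the identity on the first summand and of isomorphisms between the second and between the third summands. This proves~\ref{ext.a}. In~\ref{ext.b}, take the isomorphism $fR\to f'R$ to be the restriction of $a$. Then $h^{-1}a$ commutes with $f$ and fixes $fR$ pointwise, so $h^{-1}a\in\Gamma(1-f)$.
\end{proof}

\begin{thm}\label{thm:fragmentation}
\begin{enumerate}
	\item\label{frag.a} Every element of $G$ lies in $\Gamma(m)\Gamma(m')$ for some moieties $m,m'$.
	\item\label{frag.b} For every moiety $m$, there is $t\in G$ with $t^{2}=1$, $t(1-m)t\leq m$ and
	\[
		G\,=\,\Gamma(m)\,t\,\Gamma(m)\,t\,\Gamma(m)\,t\,\Gamma(m)\,t .
	\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $(p,q)$ be any separated pair and let $a\in G$. By Lemma~\ref{lem:separation}, there is a separated pair $(e,f')$ with $e\leq p$ and $f'\leq aqa^{-1}$. Put $f=a^{-1}f'a\leq q$. Then $(e,f)$ is separated too, so $a\in\Gamma(1-e)\Gamma(1-f)$ by Lemma~\ref{lem:extension}\ref{ext.b}. This proves~\ref{frag.a}.

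Next, apply Lemma~\ref{lem:extension}\ref{ext.a} to $(q,e),(q,p)$ and to $(p,f),(p,q)$. We get $u\in\Gamma(1-q)$ and $v\in\Gamma(1-p)$ with $ueu^{-1}=p$ and $vfv^{-1}=q$. The unit $uav^{-1}$ conjugates $q$ to $uf'u^{-1}$, and the pair $(p,uf'u^{-1})$ is separated, being a conjugate of $(e,f')$. So $uav^{-1}\in\Gamma(1-p)\Gamma(1-q)$ by Lemma~\ref{lem:extension}\ref{ext.b}. As $a$ was arbitrary,
\[
	G\,=\,\Gamma(1-q)\,\Gamma(1-p)\,\Gamma(1-q)\,\Gamma(1-p).
\]
For~\ref{frag.b}, take $q=1-m$ and choose $p\leq m$ with $p$ and $m-p$ large. Let $t$ interchange $pR$ and $qR$ by an isomorphism and its inverse, and fix $(1-p-q)R$ pointwise. Then $t^{2}=1$ and $tqt=p$, whence $\Gamma(1-p)=t\Gamma(m)t$.
\end{proof}

\section{Infinite repetition}\label{sec:repetition}

We now place wreath products inside $G$ and record the commutator identity that all four applications use. For a set $X$, we consider $G^{X}\rtimes\Sym(X)$, where $(\sigma b\sigma^{-1})(x)=b(\sigma^{-1}x)$. Let $\delta_{x}(c)\in G^{X}$ take the value $c$ at $x$ and the value $1$ elsewhere.

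\begin{lem}[cf.~{\cite[Section~12]{Schneider}}]\label{lem:wreath}
Let $X$ be an infinite set with $R^{\oplus X}\lesssim R$. Then there are pairwise orthogonal moieties $e_{x}$ $(x\in X)$ and an embedding of $G^{X}\rtimes\Sym(X)$ into $G$ with the following properties, in which the embedding is written as an inclusion. For all $x\in X$, $b\in G^{X}$ and $\sigma\in\Sym(X)$:
\begin{enumerate}
	\item\label{wr.a} $\Gamma(e_{x})=\{\delta_{x}(c)\mid c\in G\}$;
	\item\label{wr.b} if $b(x)=1$ and $\sigma x=x$, then $b,\sigma\in\Gamma(1-e_{x})$;
	\item\label{wr.c} $\sigma e_{x}\sigma^{-1}=e_{\sigma x}$.
\end{enumerate}
\end{lem}

\begin{proof}
A copy of $R^{\oplus X}$ in $R$ has an injective envelope of the form $eR$, and $e$ is large. Passing through an isomorphism $eR\cong R$, we obtain an essential right ideal $N=\bigoplus_{x\in X}N_{x}$ with $N_{x}\cong R$ for all $x$. Fix such isomorphisms.

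By injectivity, each endomorphism of $N$ is left multiplication by an element of $R$. This element is unique: for $r\neq0$, the right annihilator of $r$ is a proper direct summand of $R$ by~\ref{G1}, so it cannot contain $N$. Thus $\End(N)$ is a unital subring of $R$. The wreath product acts faithfully on $N$, with $G^{X}$ acting coordinatewise and $\Sym(X)$ permuting the coordinates, and this is our embedding. Let $e_{x}\in\End(N)$ be the projection onto $N_{x}$. Orthogonality, \ref{wr.b}, \ref{wr.c} and the inclusion $\supseteq$ in~\ref{wr.a} amount to evident identities in $\End(N)$.

Write $N_{x}=pR$ with $p$ idempotent. Then $(1-p)e_{x}$ annihilates $N$, hence is zero, and so $e_{x}R=N_{x}$. Therefore the $e_{x}$ are large and, being orthogonal, they are moieties. Finally, any $a\in\Gamma(e_{x})$ restricts to an automorphism of $N_{x}\cong R$ and fixes $N_{y}\subseteq(1-e_{x})R$ pointwise for $y\neq x$. So $a$ agrees on $N$ with some $\delta_{x}(c)$, and thus equals it.
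\end{proof}

By~\ref{G5}, the lemma applies to every countably infinite set. Whenever a set $X$ is specified below, we use this embedding and these moieties.

\begin{lem}\label{lem:repetition}
Let $c\in G$, and let $x\in X$ have infinite orbit under $\sigma\in\Sym(X)$. Suppose that $b\in G^{X}$ equals $c$ on $O=\{\sigma^{n}x\mid n\in\N\}$ and equals $1$ at all other points moved by $\sigma$, its values at the fixed points of $\sigma$ being arbitrary. Then
\[
	[b,\sigma]\,=\,\delta_{x}(c).
\]
\end{lem}

\begin{proof}
The commutator is the function $y\mapsto b(y)b(\sigma^{-1}y)^{-1}$. Its value at $x$ is $c$, because $\sigma^{-1}x\notin O$. For $y\neq x$, either $\sigma$ fixes $y$, or $y$ and $\sigma^{-1}y$ both lie in $O$, or both are moved points outside $O$. In each case the value is $1$.
\end{proof}

\section{Bounded normal generation}\label{sec:bng}

In this section we prove Theorem~\ref{thm:A} and draw two consequences.

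\begin{thm}\label{thm:bng}
If $g\in\GLM(R)$ and $C=\Cl_{G}(\{g,g^{-1}\})$, then $G=C^{8}$.
\end{thm}

\begin{proof}
Choose a large idempotent $e$ with $e\perp geg^{-1}$. It is a moiety, since $geg^{-1}\leq1-e$. For $u,v\in\Gamma(e)$, the element $gu^{-1}g^{-1}$ lies in $\Gamma(geg^{-1})$ and so commutes with $v$. Since $[u,g]=(ugu^{-1})g^{-1}\in C^{2}$, it follows that
\begin{equation}\label{eq:displacement}
	[u,v]\,=\,[u\cdot gu^{-1}g^{-1},v]\,=\,[u,g]\cdot v[u,g]^{-1}v^{-1}\,\in\,C^{4}.
\end{equation}
Let $X=\Z\cup\{\infty\}$, and let $\sigma$ fix $\infty$ and act on $\Z$ by $n\mapsto n+1$. Given $c\in G$, let $b$ equal $c$ on $\N$ and $1$ elsewhere. Then $\delta_{0}(c)=[b,\sigma]$ by Lemma~\ref{lem:repetition}, and $b,\sigma\in\Gamma(1-e_{\infty})$ by Lemma~\ref{lem:wreath}\ref{wr.b}. The moieties $1-e_{\infty}$ and $e$ are conjugate, so~\eqref{eq:displacement} gives $\delta_{0}(c)\in C^{4}$. Thus $\Gamma(e_{0})\subseteq C^{4}$, and by conjugacy $\Gamma(m)\subseteq C^{4}$ for every moiety $m$. Now apply Theorem~\ref{thm:fragmentation}\ref{frag.a}.
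\end{proof}

The next corollary recovers two further results of~\cite{Schneider}, where the first is proved with $64$ factors. The argument for the second is that of Hart and Kunen~\cite[Section~5]{HartKunen}, as used in~\cite{Schneider}.

\begin{cor}
Some involution $g\in G$ satisfies $G=\Cl_{G}(\{g\})^{8}$. Moreover, $G$ is minimally almost periodic, i.e., every homomorphism $\pi$ from $G$ to a compact Hausdorff group $K$ is trivial.
\end{cor}

\begin{proof}
Let $X=\N$. By Lemma~\ref{lem:wreath}\ref{wr.c}, every non-trivial element of $\Sym(X)$ lies in $\GLM(R)$. A transposition gives the first claim. For the second, let $V$ be a symmetric, conjugation-invariant identity neighbourhood in $K$. By compactness, $\pi(\sigma\tau^{-1})\in V$ for some distinct $\sigma,\tau\in\Sym(X)$, and so $\pi(G)\subseteq V^{8}$. The sets $V^{8}$ form a neighbourhood basis at the identity, so $\pi$ is trivial.
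\end{proof}

\section{Word images}\label{sec:words}

Theorems~\ref{thm:B} and~\ref{thm:C} come from two further choices of $X$ and $\sigma$ in Lemma~\ref{lem:repetition}.

\begin{thm}\label{thm:words}
If $1\neq w\in\free(\N)$, then $G=w(G)^{4}$. Hence $G$ is verbally simple and verbally elliptic.
\end{thm}

\begin{proof}
Let $X$ be the countable set $\free(\N)$, and let $\sigma$ be left multiplication by $w$. Then $\sigma$ is the image of $w$ under the homomorphism $\free(\N)\to\Sym(X)\leq G$ given by left translation, so $\sigma\in w(G)$. The set $w(G)$ is closed under conjugation, and every permutation is conjugate to its inverse, so $\sigma^{-1}\in w(G)$ as well. All orbits of $\sigma$ are infinite, as free groups are torsion-free. By Lemmas~\ref{lem:wreath}\ref{wr.a} and~\ref{lem:repetition}, each element of $\Gamma(e_{x})$, for any $x\in X$, has the form
\[
	[b,\sigma]\,=\,(b\sigma b^{-1})\sigma^{-1}\,\in\,w(G)^{2}.
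\]
By conjugacy, $\Gamma(m)\subseteq w(G)^{2}$ for every moiety $m$, and Theorem~\ref{thm:fragmentation}\ref{frag.a} gives $G=w(G)^{4}$. The last assertion follows, since the trivial word takes only the value $1$.
\end{proof}

\begin{thm}\label{thm:universal}
In the free group on $\mathsf{b},\mathsf{r},\mathsf{s},\mathsf{t}$, put
\[
	u_{n}=[\mathsf{r}^{-n}\mathsf{b}\,\mathsf{r}^{n},\mathsf{s}],\qquad
	w_{n}=u_{4n}\,\mathsf{t}\,u_{4n+1}\,\mathsf{t}\,u_{4n+2}\,\mathsf{t}\,u_{4n+3}\,\mathsf{t}\qquad(n\in\N).
\]
Then $(w_{n})_{n\in\N}$ is universal for $G$. In particular, $G$ has strong distortion.
\end{thm}

\begin{proof}
Let $X=\Z\times\Z$ and $\delta=\delta_{(0,0)}$. Put $\rho(i,j)=(i+1,j)$, and let $\sigma$ map $(0,j)$ to $(0,j+1)$ and fix all other points. Choose $t$ for the moiety $e_{(0,0)}$ as in Theorem~\ref{thm:fragmentation}\ref{frag.b}. Given $(g_{n})\in G^{\N}$, we can then find $c_{0},c_{1},\ldots\in G$ with
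\begin{equation}\label{eq:sequence}
	g_{n}\,=\,\delta(c_{4n})\,t\,\delta(c_{4n+1})\,t\,\delta(c_{4n+2})\,t\,\delta(c_{4n+3})\,t\qquad(n\in\N).
\end{equation}
Define $b(i,j)=c_{i}$ for $i,j\geq0$, and $b(i,j)=1$ otherwise. As $(\rho^{-n}b\rho^{n})(0,j)=b(n,j)$, Lemma~\ref{lem:repetition} gives $[\rho^{-n}b\rho^{n},\sigma]=\delta(c_{n})$. So substituting $b,\rho,\sigma,t$ for $\mathsf{b},\mathsf{r},\mathsf{s},\mathsf{t}$ turns $w_{n}$ into $g_{n}$. For strong distortion, let $S$ consist of these four elements and their inverses, and let $\ell_{n}$ be the length of $w_{n}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:C} does not specify the number of letters, but the proof in~\cite{Schneider} achieves two by a device of Galvin~\cite{Galvin}. The same device works here. Keep $\rho$, $t$, $(c_{n})$ and $e=e_{(0,0)}$ as above. Now let $\sigma$ shift the column $\{-1\}\times\Z$ instead, and let $b(2n+2,j)=c_{n}$ for $n,j\geq0$, with $b=1$ elsewhere. Put $z=\sigma b\in\Gamma(1-e)$ and $s=zt$.

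Since $t(1-e)t\leq e$, we have $tzt\in\Gamma(e)$. So $s^{2}=z\cdot tzt$ equals $\sigma b'$, where $b'$ agrees with $b$ outside $(0,0)$. This element preserves every column $\{i\}\times\Z$, and it acts trivially on that column unless $i\in J=\{-1,0,2,4,\ldots\}$. For $k=2n+3$, both $i$ and $i+k$ lie in $J$ only when $i=-1$. Computing column by column with Lemma~\ref{lem:repetition}, we find
\[
	\delta(c_{n})\,=\,\rho\,[\rho^{-k}s^{2}\rho^{k},s^{2}]\,\rho^{-1}.
\]
Also, $tht=s^{-1}hs$ for all $h\in\Gamma(e)$, because $z$ commutes with $h$. Hence~\eqref{eq:sequence} expresses each $g_{n}$ as a fixed word in $\rho$ and $s$.
\end{remark}

\section{Uniform strong cofinality}\label{sec:scf}

It remains to prove Theorem~\ref{thm:D}. Here we apply Lemma~\ref{lem:repetition} to many columns at once, one for each member of a given cover of $G$.

\begin{thm}\label{thm:scf}
For every $k\geq16$, we have $\aleph_{0}<\mu(R)\leq\scf_{k}(G)$.
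\end{thm}

\begin{proof}
The first inequality holds by~\ref{G5}, and $G$ is infinite by Lemma~\ref{lem:wreath}. Let $\mathcal{D}$ be a directed family of subsets covering $G$, with $|\mathcal{D}|<\mu(R)$. We must find $E\in\mathcal{D}$ with $E^{16}=G$.

The set $X=\mathcal{D}\times\Z$ is infinite and $|X|<\mu(R)$, so Lemma~\ref{lem:wreath} applies to it. For $D\in\mathcal{D}$, let $\sigma_{D}$ map $(D,j)$ to $(D,j+1)$ and fix all other points. We claim that some $D\in\mathcal{D}$ satisfies
\begin{equation}\label{eq:diagonal}
	\Gamma(e_{(D,0)})\,\subseteq\,\{[d,\sigma_{D}]\mid d,d^{-1}\in D\}.
\end{equation}
Otherwise, choose for every $D$ an element $c_{D}\in G$ such that $\delta_{(D,0)}(c_{D})$ is not in the set on the right. Define $b(D,j)=c_{D}$ for $j\geq0$ and $b(D,j)=1$ for $j<0$. By Lemma~\ref{lem:repetition}, $[b,\sigma_{D}]=\delta_{(D,0)}(c_{D})$ for all $D$. But some $D\in\mathcal{D}$ contains both $b$ and $b^{-1}$, a contradiction.

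Fix $D$ as in~\eqref{eq:diagonal}, and choose $t$ for $m=e_{(D,0)}$ as in Theorem~\ref{thm:fragmentation}\ref{frag.b}. Some $E\in\mathcal{D}$ contains $D\cup\{\sigma_{D},\sigma_{D}^{-1}t\}$. Then $\Gamma(m)t\subseteq D\sigma_{D}D\sigma_{D}^{-1}t\subseteq E^{4}$, and therefore $G=(\Gamma(m)t)^{4}\subseteq E^{16}$.
\end{proof}

\section*{Disclosure of AI use}

This paper was written by an AI system. The proofs have not been refereed or formally verified.

\end{document}
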